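\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\ee{\varepsilon}
\def\ff{\varphi}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[Uniform accuracy of the quadratic matrix equation]
{Block random matrices: The sharp uniform accuracy of the quadratic matrix equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the solution of $VW+\eta(W)W=I$ with positive real part gives the mean
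eigenvalue distribution of every block matrix $A\otimes I+\sum_k A_k\otimes X_k$, built
from independent $N\times N$ Wigner matrices, up to $C\sqrt{\beta/N}$ in Kolmogorov
distance. Here $\beta$ bounds the fourth moments of the entries and $C$ is an absolute
constant. Nothing is assumed about the size, number, norms or degeneracy of the
coefficients. The order $N^{-1/2}$ is optimal, even for GUE blocks.

For an arbitrary Gaussian matrix we also give a necessary and sufficient condition for the
equation to be accurate for all means, and make it explicit for band matrices.
\end{abstract}

\maketitle

\section{Introduction}

We answer two questions about the equation
\begin{equation}\label{eq:VW}
VW+\eta(W)W=I.
\end{equation}
The first is how accurately it describes the eigenvalues of a block random matrix of
finite size. The second is which Gaussian matrices it describes at all.

Let us recall where the equation comes from. Take selfadjoint matrices $A,A_1,\dots,A_t$
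in $\cA=M_d(\CC)$ and independent $N\times N$ Wigner matrices $X_1,\dots,X_t$. Take also
free standard semicircular elements $s_1,\dots,s_t$ in a II$_1$ factor, and put
\begin{equation}\label{eq:model}
X=\sum_k A_k\otimes X_k,\qquad S=\sum_k A_k\otimes s_k,\qquad
\eta(B)=\sum_k A_kBA_k .
\end{equation}
For fixed coefficients and $N\to\infty$, the eigenvalue distribution $\mu_{A+X}$ of $A+X$
converges to the distribution $\mu_{A+S}$ of the operator-valued semicircular element
$A+S$; see \cite{Shl,ROBS}. Helton, Rashidi Far and Speicher \cite{HRS} showed that for
$\Re V>0$ the equation \eqref{eq:VW} has a unique solution $W(V)$ with $\Re W>0$, and that
iteration finds it. This makes the limit computable, because
$$\int\frac{d\mu_{A+S}(x)}{z-x}=-i\,\tau\bigl(W(-izI+iA)\bigr)\qquad(\Im z>0),$$
where $\tau$ is the normalized trace.

In applications $N$ is given, and the coefficients are not fixed in comparison with it. A
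band matrix may have far more blocks than a block has rows. Variances may range over many
orders of magnitude, and $\mu_{A+S}$ may have atoms, hard edges or very narrow bands. The
usual error bounds control the Cauchy transform away from the real axis and then use
regularity of $\mu_{A+S}$ to reach the axis. Both steps degenerate in these situations.

We show that the accuracy of \eqref{eq:VW} does not degenerate. The starting point is that
the number of eigenvalues of $A+X$ below $x$ is unchanged if $A+X-x$ is replaced by
$T(A+X-x)T^*$, with $T\in\cA$ invertible. A differential equation driven by $W(V)$
produces, for each $\delta>0$, a matrix $T$ with two properties. The rescaled semicircular
part has norm $O(1/\delta)$, and only a fraction $O(\delta)$ of the rescaled spectrum lies
in $[-1,1]$. In these coordinates it suffices to compare resolvents at distance one from
the real axis. We do this by an expansion in walks which does not see $d$ or $t$.

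\section{Main Theorems}

\subsection{Setting of the problem}
Throughout, $C$ and $c$ are positive absolute constants which may change from line to
line. We write $\tau$ for the normalized trace on $\cA$ and on its tensor products, and
$\|B\|_p=\tau(|B|^p)^{1/p}$. We identify $B\in\cA$ with $B\otimes I$, assume $\eta\ne0$,
and put
$$\cA_+:=\{V\in\cA\mid \Re V>0\}.$$

The selfadjoint matrix $X_k$ has entries $N^{-1/2}x^k_{ab}$. The variables $x^k_{ab}$, for
$a\le b$ and $1\le k\le t$, are independent and satisfy, for some $\beta\ge1$,
$$\EE x^k_{ab}=0,\qquad \EE|x^k_{ab}|^4\le\beta,\qquad
\EE|x^k_{ab}|^2=1\ \text{ if }a\ne b.$$
They may be real or complex and need not be identically distributed. We measure the error
of \eqref{eq:VW} by
$$\Delta(A):=\sup_{x\in\RR}\bigl|\EE\mu_{A+X}((-\infty,x])-\mu_{A+S}((-\infty,x])\bigr|.$$

\begin{thm}\label{thm:block}
\begin{enumerate}
\item For all $d,t,N$ and all selfadjoint $A,A_1,\dots,A_t\in M_d(\CC)$,
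$$\Delta(A)\le C\sqrt{\beta/N}.$$
\item Let the $X_k$ be GUE matrices. For every $N$ there are $d$, $t$ and
$A_1,\dots,A_t$ such that $\Delta(0)\ge c/\sqrt N$.
\end{enumerate}
\end{thm}

\begin{rem}
1) The same rate holds for a single sample. Changing the $a$-th row and column of all $X_k$
changes $X$ by a matrix of rank at most $2d$. By the bounded difference inequality,
$\mu_{A+X}((-\infty,x])$ therefore differs from its mean by more than $u$ with probability
at most $2e^{-Nu^2/2}$.

2) Singular values of Gaussian block matrices with arbitrarily correlated blocks, such as
the channel matrices of \cite{ROBS}, are covered by passing to the selfadjoint dilation.
\end{rem}

We now drop the block structure. Every centered selfadjoint Gaussian matrix can be written
as
\begin{equation}\label{eq:gauss}
X=\sum_k g_kA_k
\end{equation}
with independent standard Gaussians $g_k$; this is \eqref{eq:model} with $N=1$. We ask
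when $\Delta^*:=\sup_{A=A^*}\Delta(A)$ is small. For $V\in\cA_+$ with real part $Y$, let
$W'[H]$ be the derivative of $W=W(V)$ in the direction $H$, and define
\begin{align*}
\sigma(V)^2&:=\|Y^{-1/2}\eta(Y^{-1})Y^{-1/2}\|,\\
K(V)&:=\tau(W\eta(W))+\sum_k\tau(A_kW'[A_k]),\qquad
\kappa:=\sup_{V\in\cA_+}\frac{|K(V)|}{\sigma(V)^2}.
\end{align*}
The number $\kappa$ involves only the solution of \eqref{eq:VW} and its linearization. It
decides whether the equation applies.

\begin{thm}\label{thm:crit}
For every Gaussian matrix \eqref{eq:gauss} we have
$c\kappa^3\le\Delta^*\le C\kappa^{1/3}$.
\end{thm}

For band matrices the criterion can be read off from the variances.

\begin{thm}\label{thm:band}
Let $X$ be a selfadjoint $d\times d$ matrix with independent centered Gaussian entries for
$i\le j$, circularly symmetric for $i<j$, and let $q_{ij}=\EE|X_{ij}|^2$. Put
$$\theta:=\sup\Bigl\{\frac1d\sum_{i,j}(x_iq_{ij}x_j)^2\Bigm|
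x_i>0,\ \sum_jx_iq_{ij}x_j\le1\text{ for all }i\Bigr\}.$$
Then $c\theta^{18}\le\Delta^*\le C\theta^{1/20}$.
\end{thm}

Along any sequence of models, $\Delta^*\to0$ is thus equivalent to $\kappa\to0$, and for
band matrices to $\theta\to0$. We do not claim that the exponents in the last two theorems
are optimal.

\subsection{Related Topics}
Haagerup and Thorbj\o rnsen \cite{HT} compared the Cauchy transforms of $A+X$ and $A+S$
for GUE blocks, with constants depending on $d$, the coefficients and $\Im z$. See
\cite{BC} for other entries. Banna and Mai \cite{BM} deduced Kolmogorov rates from
H\"older continuity of the limit, with constants depending on the model. Local laws, as in
\cite{AEK,EKN}, resolve much finer scales, but need flatness or stability assumptions on
\eqref{eq:VW}. By Theorem \ref{thm:block}(2), their accuracy $N^{-1+\ee}$ cannot hold
uniformly in the coefficients.

For general Gaussian matrices, Bandeira, Boedihardjo and van Handel \cite{BBH} gave
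sufficient conditions for closeness to the free model, and their norm bounds were sharpened
in \cite{BKN}. Those results also exclude outliers, about which we say nothing. They are
tied to the scale $\|\eta(I)\|^{1/2}$, whereas our theorems hold at all scales and include
a converse.

Several of our tools have precedents. Kwan and Wigderson \cite{KW} combined matrix scaling
with the law of inertia to count positive eigenvalues of weighted graphs. The logarithmic
determinant is a known potential for $W$; see \cite{Kar}. Random matrices are compared with
operators on Fock space through the number operator in \cite{BKN}, and our walks are close
to the non-backtracking walks of \cite{FS}. The coefficients in Section~4 are the exterior
algebra matrices familiar from work on noncommutative rank \cite{DM}. The use of Casimir
operators in free probability goes back to Biane \cite{Bia}.

\section{Rescalings and Proofs}

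We first find good coordinates and then compare resolvents in them. Let $E$ be the trace
preserving conditional expectation onto $\cA$. We use two known results.

\begin{thm}[\cite{Spe,HRS}]
For $V\in\cA_+$ the matrix $W(V)=E[(V+iS)^{-1}]$ is the unique solution of \eqref{eq:VW}
in $\cA_+$, and $\|W(V)\|\le\|(\Re V)^{-1}\|$.
\end{thm}

\begin{thm}[Fuglede--Kadison \cite{FK}]
In a finite factor, $\tau\log|TLT^*|=\tau\log|L|+\tau\log(TT^*)$ for every $L$ and every
invertible $T$. Both sides may be $-\infty$.
\end{thm}

The law of inertia also holds there: for $L=L^*$ the positive spectral projections of $L$
and $TLT^*$ have equal trace. Indeed, let $p=1_{(0,\infty)}(TLT^*)$. The range projection
of $T^*p$ is equivalent to $p$ and meets $1_{(-\infty,0]}(L)$ trivially. This gives one
inequality, and the other follows by symmetry.

For $V\in\cA_+$ put $W_X(V):=\EE E[(V+iX)^{-1}]$ and, with the principal logarithm,
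$$\Phi(V):=\tau\log(V+iS),\qquad \Phi_X(V):=\EE\tau\log(V+iX).$$
These functions are holomorphic, with derivatives $H\mapsto\tau(HW)$ and
$H\mapsto\tau(HW_X)$. For $Y>0$ and $L=L^*$ write $L_Y:=Y^{-1/2}LY^{-1/2}$. Then
\begin{equation}\label{eq:log}
\tau\log(Y+iL)=\tau\log Y+\tau\log(I+iL_Y),
\end{equation}
as one sees by replacing $L$ by $uL$ and differentiating in $u\in[0,1]$.

A \emph{rescaling} replaces $V$ and $A_k$ by $TVT^*$ and $TA_kT^*$, with $T\in\cA$
invertible. It replaces $W$ by $T^{*-1}WT^{-1}$, and likewise $W_X$. It leaves $\sigma$,
$K$ and $\Phi_X-\Phi$ unchanged. For a given $V$ we may thus assume $\Re V=I$, and then
$\sigma(V)^2=\|\sum_kA_k^2\|$.

\subsection{A flow of rescalings}

\begin{prop}\label{prop:flow}
Let $A=A^*\in\cA$ and $\ee>0$. There is a smooth curve $Y_\lambda$, $\lambda\ge0$, with
$Y_0=\ee I$ and $\dot Y_\lambda\ge0$, such that $V_\lambda:=Y_\lambda+iA$ has the
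following properties.
\begin{enumerate}
\item $\tau(\dot Y_\lambda\,\Re W(V_\lambda))\le2$.
\item $\sigma(V_\lambda)\le1/\lambda$.
\item Suppose $\tau\log|A+S|>-\infty$ and let $\delta>0$. If $\ee$ is small enough, then
at the point $V_\delta$ we have $\tau(Y_\delta\Re W)\le5\delta$ and
\begin{multline}\label{eq:smooth}
|\EE\tau\sgn(A+X)-\tau\sgn(A+S)|\\
\le C\bigl(\delta+|\Phi_X-\Phi|+|\tau(Y_\delta(W_X-W))|\bigr).
\end{multline}
\end{enumerate}
\end{prop}

\begin{proof}
For $Y>0$ put $W=W(Y+iA)$, $R=\Re W$ and $B=\Re(W^{-1})$. By \eqref{eq:VW} we have
$B=Y+\eta(R)$. We let $Y_\lambda$ solve
\begin{equation}\label{eq:flow}
\dot Y=B+\eta(B^{-1}),\qquad Y_0=\ee I.
\end{equation}
The right side is smooth and positive. So $Y\ge\ee I$ along the solution, and hence
$\ee I\le B\le Y+\ee^{-1}\eta(I)$. The right side therefore grows at most linearly in $Y$,
and the solution exists for all $\lambda$.

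(1) With $H=\Im(W^{-1})$ we have $R=(B+HB^{-1}H)^{-1}\le B^{-1}$, so $\tau(BR)\le1$. Since
$\eta(R)\le B$, we also have $\tau(\eta(B^{-1})R)=\tau(B^{-1}\eta(R))\le1$.

(2) Since $Y_\lambda\ge\int_0^\lambda B$, operator convexity of the inverse gives
$Y_\lambda^{-1}\le\lambda^{-2}\int_0^\lambda B^{-1}$. Thus
$$\eta(Y_\lambda^{-1})\le\lambda^{-2}\int_0^\lambda\eta(B^{-1})\le\lambda^{-2}Y_\lambda .$$

(3) Put $L=A+S$ and $Y=Y_\delta$, and let $\nu$ be the distribution of $L_Y$. As
$\ee\to0$, the number $\Re\Phi(V_0)=\frac12\tau\log(\ee^2+L^2)$ decreases to
$\tau\log|L|$. Choose $\ee$ so that the difference is at most $\delta/2$. By (1),
$\Re\Phi(V_\delta)-\tau\log|L|\le5\delta/2$. By \eqref{eq:log} and the Fuglede--Kadison
theorem, the left side equals
$$\frac12\int\log(1+x^{-2})\,d\nu(x)\ \ge\ \frac12\int\frac{d\nu(x)}{1+x^2}.$$
Thus $m:=\tau(YW)=\int(1+ix)^{-1}d\nu$ satisfies $\Re m\le5\delta$.

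The function $g(x)=\frac\pi2\sgn x-\arctan x-\frac x{1+x^2}$ is bounded and is
$O(|x|^{-3})$ at infinity, so $|g(x)|\le C/(1+x^2)$. By the law of inertia and
\eqref{eq:log},
$$\frac\pi2\tau\sgn L=\Im\Phi(V_\delta)-\Im m+\int g\,d\nu,\qquad
\Bigl|\int g\,d\nu\Bigr|\le C\,\Re m .$$
The same holds in expectation for $A+X$, with $\Phi_X$ and $m_X=\tau(YW_X)$. Subtract the
two identities and use $\Re m_X\le5\delta+|m_X-m|$.
\end{proof}

We will apply (3) to $A-xI$ in place of $A$. For Lebesgue almost every $x$, the function
$\log|\cdot-x|$ is $\mu_{A+S}$-integrable and $x$ is not an atom of $\mu_{A+S}$ or
$\EE\mu_{A+X}$. For such $x$ the left side of \eqref{eq:smooth} is twice the difference of
the distribution functions at $x$. These are right continuous. Hence \emph{any bound on
the right side of \eqref{eq:smooth} which is independent of $A$ and $\ee$ is also a bound
on $\Delta(A)$, for all $A$.}

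\subsection{Block matrices}
The next estimate is relative to $\Re W$, which is the quantity that the flow controls.

\begin{prop}\label{prop:rel}
Let $N\ge4$, $V\in\cA_+$ and $\sigma=\sigma(V)\le\sqrt N$. Then for every $P\ge0$ in $\cA$,
$$|\tau(P(W_X-W))|\le C\,\frac{\beta\sigma^2}N\,\tau(P\,\Re W).$$
\end{prop}

\begin{proof}
We rescale so that $\Re V=I$. It suffices to show, for $\xi\in\CC^d$, that
$w=\langle\xi,W\xi\rangle$ and $w_X=\langle\xi,W_X\xi\rangle$ satisfy
$|w_X-w|\le C\beta\sigma^2N^{-1}\Re w$.

Realize $S$ on the Fock space $\bigoplus_{m\ge0}\CC^d\otimes(\CC^t)^{\otimes m}$. A vector
of level $m$ is a family $\ff(k_1,\dots,k_m)\in\CC^d$, and $S=\ell+\ell^*$, where
$$(\ell\ff)(k,k_1,\dots,k_m)=A_k\ff(k_1,\dots,k_m),\qquad\|\ell\|=\sigma .$$
Let $\cN$ be multiplication by the level. The matrix $X$ acts by left multiplication on
$\cH=\CC^d\otimes L^2(\Omega;M_N(\CC))$, where $M_N(\CC)$ has the inner product given by
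the normalized trace. We will construct a map $J$ into $\cH$ which nearly intertwines $S$
and $X$.

\smallskip
(1) \emph{Types and counting.} An edge is a two-element subset of $\{1,\dots,N\}$, and a
loop is a one-element subset. Let $\cE$ be a set of edges and loops, and let $e_{ab}$ be the
matrix units. A vector in $\cH$ has \emph{type} $(\cE,a,b)$ if it is a linear combination
of vectors $\zeta\otimes(\prod_{e\in\cE}h_e)\,e_{ab}$, where $\zeta\in\CC^d$ and $h_e$ is a
centered function of the $t$ variables sitting at $e$. Vectors of different types are
orthogonal. So if $F_\alpha$ are vectors with assigned types, and $R_\alpha$ of them share
the type of $F_\alpha$, then
\begin{equation}\label{eq:types}
\Bigl\|\sum_\alpha F_\alpha\Bigr\|^2\le\sum_\alpha R_\alpha\|F_\alpha\|^2 .
\end{equation}

For a sequence $\gamma=(a_0,\dots,a_m)$ of vertices, let $n_z$ be the number of occurrences
of the vertex $z$, and put $\Pi(\gamma)=\prod_z(2n_z-1)!!$, with $(-1)!!=1$. Appending $z$
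multiplies $\Pi$ by $2n_z+1$. Hence $\sum_\gamma\Pi(\gamma)=N(N+2)\cdots(N+2m)$. Under the
probability measure proportional to $\Pi$, the event $a_1=a_0$ has probability $3/(N+2)$,
and by symmetry so has each event $a_i=a_0$ with $i\ge1$. Therefore
\begin{equation}\label{eq:count}
\sum_\gamma\Pi(\gamma)\le\sum_\gamma n_{a_0}\Pi(\gamma)\le CN^{m+1}
\qquad\text{for }m\le2\sqrt N+1 .
\end{equation}

Call $\gamma$ a \emph{trail} if the sets $\{a_{i-1},a_i\}$, $1\le i\le m$, are distinct
edges, and let $\cE(\gamma)$ be the set of these edges. Attach an extra half-edge ``start''
to $a_0$ and an extra half-edge ``end'' to $a_m$. Then $z$ carries $2n_z$ half-edges. A
trail with the same edges and the same endpoints induces a pairing of the half-edges at
every vertex, and is determined by these pairings. So there are at most $\Pi(\gamma)$ such
trails.

\smallskip
(2) \emph{The map $J$.} For $\ff$ of level $m$ and a trail $\gamma=(a_0,\dots,a_m)$ put
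$$J_\gamma\ff=N^{-m/2}\sum_{k_1,\dots,k_m}\ff(k_1,\dots,k_m)\otimes
x^{k_1}_{a_0a_1}\cdots x^{k_m}_{a_{m-1}a_m}\,e_{a_0a_m},$$
and let $J\ff=\sum_\gamma J_\gamma\ff$. The map $J$ commutes with $\cA$, and it sends a
vector $\xi$ of level $0$ to $\hat\xi:=\xi\otimes I$. The vector $J_\gamma\ff$ has type
$(\cE(\gamma),a_0,a_m)$ and squared norm $N^{-m-1}\|\ff\|^2$. Different levels have
orthogonal images. By \eqref{eq:types} and \eqref{eq:count}, $\|J\|\le C$ on the levels
$m\le2\sqrt N+1$.

We claim that for $\ff$ supported on the levels $m\le2\sqrt N$,
\begin{equation}\label{eq:inter}
XJ\ff=JS\ff+D_1\ff+D_2\ff,
\end{equation}
where $D_1\ff$ is orthogonal to the range of $J$ and
\begin{equation}\label{eq:D}
\|D_1\ff\|\le C\sigma\sqrt{\beta/N}\,\|\ff\|,\qquad
\|D_2\ff\|\le C\sigma N^{-1}\|\cN\ff\|.
\end{equation}

\smallskip
(3) \emph{Proof of the claim.} Let $\ff$ have level $m$, and put
$M=\sigma^2N^{-m-2}\|\ff\|^2$. We have $XJ\ff=\sum_{\gamma,b}F_{\gamma,b}$, where
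$F_{\gamma,b}$ equals
$$N^{-(m+1)/2}\sum_{k,k_1,\dots,k_m}A_k\ff(k_1,\dots,k_m)\otimes
x^k_{ba_0}x^{k_1}_{a_0a_1}\cdots x^{k_m}_{a_{m-1}a_m}\,e_{ba_m}.$$
The terms for which $(b,a_0,\dots,a_m)$ is a trail add up to $J\ell\ff$. In each other
term, either $b=a_0$, or $\{b,a_0\}$ is the $j$-th edge of $\gamma$ for a unique $j$. In
the second case we split $x^k_{ba_0}x^{k_j}_{a_{j-1}a_j}$ into its centered part and its
mean, and accordingly write $F_{\gamma,b}=F^\circ_{\gamma,b}+\bar F_{\gamma,b}$.

Let $D_1\ff$ be the sum of all $F_{\gamma,a_0}$ and all $F^\circ_{\gamma,b}$. We have
$\|F_{\gamma,a_0}\|^2\le\beta M$. The centered products, indexed by $(k,k_j)$, are
uncorrelated unless their indices agree up to order. Their covariance matrix thus has norm
at most $2\beta$, and $\|F^\circ_{\gamma,b}\|^2\le2\beta M$.

The type of $F_{\gamma,a_0}$ contains a loop. The type of $F^\circ_{\gamma,b}$ is
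$(\cE(\gamma),b,a_m)$ with $b\ne a_0$. The vertices of odd degree in $\cE(\gamma)$ form the
set $\{a_0\}\triangle\{a_m\}$, so this is not the type of a trail from $b$ to $a_m$. Hence
$D_1\ff$ is orthogonal to the range of $J$. In both cases the type determines
$\cE(\gamma)$, $a_0$, $a_m$ and $b$, so at most $\Pi(\gamma)$ terms share it. Each $\gamma$
contributes at most $2n_{a_0}$ terms. Now \eqref{eq:types} and \eqref{eq:count} give
$$\|D_1\ff\|^2\le C\beta MN^{m+1}=C\beta\sigma^2N^{-1}\|\ff\|^2.$$

The mean of $x^k_{ba_0}x^{k_j}_{a_{j-1}a_j}$ vanishes for $k\ne k_j$ and has modulus at
most $1$ for $k=k_j$. The row $(A_1,\dots,A_t)$ has norm $\sigma$, so
$\|\bar F_{\gamma,b}\|^2\le M$. The type of $\bar F_{\gamma,b}$ is $(\cE',b,a_m)$, where
$\cE'$ is $\cE(\gamma)$ without its $j$-th edge. Put $\gamma'=(a_1,\dots,a_m)$.

For $j=1$ we have $b=a_1$ and $\bar F_{\gamma,b}=N^{-1}J_{\gamma'}\ell^*\ff$. A given trail
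$\gamma'$ admits between $N-m$ and $N$ choices of $a_0$. By \eqref{eq:types} and
\eqref{eq:count}, these terms add up to $J\ell^*\ff$ plus an error of norm at most
$Cm\sigma N^{-1}\|\ff\|$.

For $j\ge2$ we have $a_0\in\{a_{j-1},a_j\}$, so each $\gamma'$ contributes at most $2m$
terms. Attach the extra half-edges to $b$ and $a_m$ in $\cE'$. Compared with $\gamma$, the
vertex $a_0$ has lost two half-edges and the other degrees are unchanged. So there are
$\Pi(\gamma')$ systems of pairings. Each term induces one of them, as follows.
\begin{itemize}
\item If $a_0=a_{j-1}$ and $b=a_j$, then $\cE'$ splits into the closed trail
$(a_0,\dots,a_{j-1})$ and the trail $(a_j,\dots,a_m)$. The term is recovered from the
pairings by choosing a directed first edge of the closed trail.
\item If $a_0=a_j$ and $b=a_{j-1}$, then $\cE'$ is traversed by the single trail
$(a_{j-1},\dots,a_1,a_j,\dots,a_m)$. The term is recovered by choosing $j$.
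\end{itemize}
Thus at most $2m\Pi(\gamma')$ terms with $j\ge2$ share the type. By \eqref{eq:types} and
\eqref{eq:count}, the sum of all terms with $j\ge2$ has squared norm at most
$Cm^2MN^m=Cm^2\sigma^2N^{-2}\|\ff\|^2$.

Let $D_2\ff$ be this sum plus the error from $j=1$. The types in $D_1\ff$ have $m$ edges
and those in $D_2\ff$ have $m-1$ edges. So each $D_i$ maps different levels to orthogonal
vectors, and \eqref{eq:inter} and \eqref{eq:D} follow.

\smallskip
(4) \emph{Resolvents.} Let $\psi=(V+iS)^{-1}\xi$. Since $\Re V=I$, the resolvent is a
contraction and $\|\psi\|^2=\Re w$. For $\cN_n=\min(\cN,n)$ we have
$(V+iS)\cN_n\psi=i[S,\cN_n]\psi$ and $\|[S,\cN_n]\|\le2\sigma$. Hence
$\|\cN\psi\|\le2\sigma\|\psi\|$.

Let $\chi$ be the function of $\cN$ which is $1$ up to $\sqrt N$, is $0$ from $2\sqrt N$
on, and is linear in between. Then
$$\|[S,\chi]\psi\|\le\frac{2\sigma}{\sqrt N}\,\|1_{\{\cN>\sqrt N-1\}}\psi\|
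\le\frac{C\sigma^2}N\|\psi\|.$$
Put $f=J\chi\psi$. Then $\|f\|\le C\|\psi\|$ and $\langle\hat\xi,f\rangle=w$. By
\eqref{eq:inter},
$$r:=\hat\xi-(V+iX)f=-iD_1\chi\psi-i\bigl(D_2\chi\psi+J[S,\chi]\psi\bigr).$$
The first summand is orthogonal to the range of $J$ and has norm at most
$C\sigma\sqrt{\beta/N}\|\psi\|$. The second has norm at most $C\sigma^2N^{-1}\|\psi\|$. As
$\sigma\le\sqrt N$, we get $\|r\|\le C\sigma\sqrt{\beta/N}\|\psi\|$.

Define $\psi'$, $f'$ and $r'$ in the same way from $V^*-iS$ and $V^*-iX$. They satisfy the
same bounds, and $\|\psi'\|^2=\Re w$. For the contraction $G=(V+iX)^{-1}$ we have
$G\hat\xi=f+Gr$ and $G^*\hat\xi=f'+G^*r'$. Therefore
$$w_X-w=\langle G^*\hat\xi,r\rangle=\langle f',r\rangle+\langle r',Gr\rangle .$$
Only the second summand of $r$ contributes to $\langle f',r\rangle$. So both terms are
bounded by $C\beta\sigma^2N^{-1}\Re w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}(1)]
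We may assume $N\ge4$. Put $\delta=\sqrt{\beta/N}$ and take the curve from Proposition
\ref{prop:flow}. For $\lambda\ge\delta$ we have $\sigma(V_\lambda)\le1/\lambda\le\sqrt N$.
Proposition \ref{prop:rel} with $P=\dot Y_\lambda$ gives
$$\Bigl|\frac d{d\lambda}(\Phi_X-\Phi)(V_\lambda)\Bigr|\le\frac{C\delta^2}{\lambda^2}.$$
The map $L\mapsto\tau\log(I+iL)$ is $1$-Lipschitz for $\|\cdot\|_2$ on selfadjoint
elements. So \eqref{eq:log}, with $Y=Y_\lambda$, shows that
$$|(\Phi_X-\Phi)(V_\lambda)|\le\EE\|X_Y\|_2+\|S_Y\|_2\le(\sqrt\beta+1)/\lambda\to0$$
as $\lambda\to\infty$. Integration from $\delta$ to $\infty$ yields
$|(\Phi_X-\Phi)(V_\delta)|\le C\delta$. Proposition \ref{prop:rel} with $P=Y_\delta$ gives
$$|\tau(Y_\delta(W_X-W))|\le C\tau(Y_\delta\Re W)\le C\delta.$$
Hence the right side of \eqref{eq:smooth} is at most $C\delta$.
\end{proof}

\subsection{Gaussian matrices}
Put $\cG=(V+iS)^{-1}$ and extend $\eta$ by the formula in \eqref{eq:model}. Since
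$W'[H]=-E[\cG H\cG]$,
\begin{equation}\label{eq:K}
K(V)=\tau(W\eta(W))-\tau(\cG\eta(\cG)).
\end{equation}
For $0\le v\le1$ define $K_v(V)$ by \eqref{eq:K} with $\cG_v=(V+i\sqrt vS)^{-1}$ and
$W_v=E[\cG_v]$ in place of $\cG$ and $W$. Then $K_0=0$, and for $v>0$
\begin{equation}\label{eq:scale}
K_v(V)=v^{-1}K(V/\sqrt v),\qquad\sigma(V/\sqrt v)^2=v\,\sigma(V)^2 .
\end{equation}

\begin{prop}\label{prop:gauss}
Let $X$ be as in \eqref{eq:gauss}.
\begin{enumerate}
\item The function $F(u)=\EE\tau\log(V+i\sqrt uX+i\sqrt{1-u}\,S)$ satisfies
$F'(u)=-\frac12\EE K_{1-u}(V+i\sqrt uX)$ for $0<u<1$.
\item If $|K|\le a\sigma^2+b\sigma^4$ on $\cA_+$, then
$\Delta^*\le C(\delta+a\delta^{-2}+b\delta^{-4})$ for all $\delta>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $v=1-u$ and evaluate $\cG_v$ and $W_v$ at $\tilde V=V+i\sqrt uX$. By Gaussian
integration by parts, the dependence on $\sqrt uX$ contributes
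$\frac12\EE\tau(\cG_v\eta(\cG_v))$. By \eqref{eq:VW} for $v\eta$,
$$\partial_v\tau\log(\tilde V+i\sqrt vS)=\frac1{2v}\tau(I-\tilde VW_v)
=\frac12\tau(W_v\eta(W_v)).$$

(2) By (1) and \eqref{eq:scale}, $|\Phi_X-\Phi|\le a\sigma^2+b\sigma^4$ on $\cA_+$. For
$Y=\Re V$, the number $\tau(Y(W_X-W))$ is the derivative at $0$ of
$\zeta\mapsto(\Phi_X-\Phi)(V+\zeta Y)$. For $|\zeta|\le\frac12$ we have
$\sigma(V+\zeta Y)\le2\sigma(V)$. By Cauchy's estimate, this number is at most
$C(a\sigma^2+b\sigma^4)$ in modulus. Insert both bounds in \eqref{eq:smooth} and use
$\sigma(V_\delta)\le1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The upper bound follows from Proposition \ref{prop:gauss}(2), with $a=\kappa$ and $b=0$, by
optimizing $\delta$.

For the lower bound let $V=Y+iA$. By the law of inertia, applied to $A-xY+X$ and $A-xY+S$,
the mean distribution function of $(A+X)_Y$ is within $\Delta^*$ of that of $(A+S)_Y$. By
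\eqref{eq:log}, $|\Im(\Phi_X-\Phi)|\le\pi\Delta^*$ on $\cA_+$. By scaling, the same holds
for $\sqrt vX$ and $\sqrt vS$. Write $X=\sqrt uX'+\sqrt{1-u}X''$ with independent copies of
$X$, and condition on $X'$. This gives $|\Im(F(u)-F(1))|\le\pi\Delta^*$, and hence
\begin{equation}\label{eq:ImF}
|\Im(F(u)-F(0))|\le2\pi\Delta^* .
\end{equation}

Rescale so that $Y=I$, and write $\sigma=\sigma(V)$. All resolvents are now contractions,
and $\|\eta\|=\sigma^2$. The resolvent used in $K_{1-u}(V+i\sqrt uX)$ differs from $\cG$ by
at most $2\sqrt u\,\sigma$ in expected $2$-norm. By \eqref{eq:K},
\begin{equation}\label{eq:lip}
|\EE K_{1-u}(V+i\sqrt uX)-K(V)|\le8\sqrt u\,\sigma^3 .
\end{equation}
Fix any $\rho>(\Delta^*)^{1/3}$. If $\sigma\le\rho$, then \eqref{eq:lip} with $u=1$ gives
$|K(V)|\le8\rho\sigma^2$. If $\sigma>\rho$, take $u=\rho^2/\sigma^2$. Then Proposition
\ref{prop:gauss}(1), \eqref{eq:ImF} and \eqref{eq:lip} give
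$$|\Im K(V)|\le4\pi\Delta^*/u+8\sqrt u\,\sigma^3\le C\rho\sigma^2 .$$
Thus $|\Im K|\le C\rho\sigma^2$ on all of $\cA_+$.

Finally, $h(\zeta)=K(\zeta Y+iA)$ is holomorphic for $\Re\zeta>0$, with
$|\Im h(\zeta)|\le C\rho\sigma^2/(\Re\zeta)^2$. The gradient estimate for harmonic
functions gives $|h'(\lambda)|\le C\rho\sigma^2\lambda^{-3}$ for $\lambda\ge1$. Since
$h(\lambda)\to0$ as $\lambda\to\infty$, we get $|K(V)|=|h(1)|\le C\rho\sigma^2$. So
$\kappa\le C(\Delta^*)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Differentiating \eqref{eq:VW} gives $W'[H]+WHW=-W\eta(W'[H])W$. Hence
\begin{equation}\label{eq:cross}
K(V)=\sum_{k,l}\tau(A_kWA_l\,\cG A_k\,\cG A_lW).
\end{equation}
In the present case $\sum_kA_k\otimes A_k=\sum_{i,j}q_{ij}e_{ij}\otimes e_{ji}$, so
$$K(V)=\frac1d\sum_{i,j,k,l}q_{ij}q_{kl}\,W_{jk}\,\tau(\cG_{lj}\cG_{il})\,W_{ki}.$$

\emph{Upper bound.} Let $Y=\Re V$ and $\sigma=\sigma(V)$, and put
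$$x_i=(Y^{-1})_{ii},\qquad w_i=\sum_jq_{ij}x_j,\qquad
a_{jk}=\max(\|\cG_{jk}\|_2^2,\|\cG_{kj}\|_2^2).$$
Then $\operatorname{diag}(w)=\eta(Y^{-1})\le\sigma^2Y$, and $Y^{1/2}\cG Y^{1/2}$ is a
contraction. It follows that
$$x_iw_i\le\sigma^2,\qquad a_{jk}\le x_jx_k,\qquad\sum_ka_{jk}w_k\le2\sigma^2x_j .$$
Since $|W_{jk}|^2\le a_{jk}$, the arithmetic-geometric mean inequality and the symmetry in
$k,l$ give
\begin{equation}\label{eq:Kband}
|K(V)|\le\frac1d\sum_{i,j,k,l}q_{ij}q_{kl}a_{jk}a_{il}.
\end{equation}
The matrix $p_{ij}=x_iq_{ij}x_j/\sigma^2$ has row sums $r_i=x_iw_i/\sigma^2\le1$, so
$\sum p_{ij}^2\le d\theta$. Put $\ee=\theta^{1/4}$, and call $(i,j)$ bad if $r_i\le\ee$,
$r_j\le\ee$ or $p_{ij}\ge\ee^3$. The sum of $p_{ij}$ over bad pairs is at most $3\ee d$.
For each $(i,j)$,
$$\sum_{k,l}q_{kl}a_{jk}a_{il}\le x_i\sum_ka_{jk}w_k\le2\sigma^2x_ix_j .$$
So the bad pairs contribute at most $6\ee\sigma^4$ to \eqref{eq:Kband}. The other pairs
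satisfy $p_{ij}\le\ee r_ir_j$, that is, $q_{ij}\le\ee w_iw_j/\sigma^2$. They contribute at
most $4\ee\sigma^2d^{-1}\sum_{k,l}q_{kl}x_kx_l\le4\ee\sigma^4$. Now apply Proposition
\ref{prop:gauss}(2) with $a=0$, $b=10\theta^{1/4}$ and $\delta=\theta^{1/20}$.

\emph{Lower bound.} After a diagonal rescaling, which does not change $\kappa$, we may
assume that $q$ has row sums at most $1$ and $\sum q_{ij}^2\ge d\theta/2$. Then
$\|\eta(I)\|\le1$, and the Cauchy--Schwarz inequality gives
$$\Bigl|\sum_{k,l}\tau(A_kB_1A_lB_2\cdot A_kB_3A_lB_4)\Bigr|\le\prod_j\|B_j\|$$
for all $B_j$. Consider the quartic form on $\cA$
$$Q(B)=\sum_{k,l}\tau(A_kBA_lBA_kBA_lB)
=\frac1d\sum_{i,j,k,l}q_{ij}q_{kl}B_{jk}B_{lj}B_{il}B_{ki}.$$
Let $\|B-I\|\le\frac14$, $\ee>0$ and $V=(\ee B)^{-1}$. Then $\Re V\ge\frac2{3\ee}I$, so
$\sigma(V)$ and $\|\cG\|$ are at most $2\ee$, and $\|\cG-\ee B\|\le C\ee^2$. By
\eqref{eq:cross}, $|K(V)-\ee^4Q(B)|\le C\ee^5$. Optimizing $\ee$, we find
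$|Q(B)|\le C\kappa^{1/3}$. For any contraction $B$, the number $Q(B)$ is the coefficient of
$\zeta^4$ in $Q(I+\zeta B)$. By Cauchy's estimate, $|Q(B)|\le C\kappa^{1/3}$ for all
contractions.

Choose a largest entry $q_{ij}$, with $i=j$ allowed, delete the rows and columns $i$ and
$j$, and repeat until nothing is left. The squares of the entries deleted in one step sum
to at most $4q_{ij}$. The chosen entries thus have sum at least $d\theta/8$. There are at
most $d$ of them, so their squares have sum at least $d\theta^2/64$. Let $B$ be block
diagonal along the chosen sets $\{i,j\}$, with all entries of each block equal to
$\frac12$. This is a contraction, and all terms of $Q(B)$ are nonnegative. The terms with
$(k,l)=(i,j)$ a chosen pair give $Q(B)\ge c\theta^2$. With Theorem \ref{thm:crit},
$\theta^2\le C\kappa^{1/3}\le C(\Delta^*)^{1/9}$.
\end{proof}

\section{Sharpness considerations}

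\subsection{Optimality of the rate}
The eigenvalues of a single GUE matrix are spaced at distance about $1/N$, so one might
expect a uniform rate $1/N$. Anticommuting coefficients rule this out. They force the
\emph{squares} of the eigenvalues onto a lattice of spacing about $1/N$, which opens a gap
of width about $N^{-1/2}$ next to zero.

\begin{proof}[Proof of Theorem \ref{thm:block}(2)]
Fix $N$. Let $c_1,\dots,c_n\in M_{2^n}(\CC)$ satisfy the canonical anticommutation
relations $c_kc_l+c_lc_k=0$ and $c_kc_l^*+c_l^*c_k=\delta_{kl}I$. For $f\in\CC^n$, the
matrix $c(f)=\sum_kf_kc_k$ has norm $\|f\|$. The matrices $Z_k=(X_{2k-1}+iX_{2k})/\sqrt2$
have independent complex Gaussian entries of variance $1/N$. Put
$$X=\begin{pmatrix}0&\Psi\\\Psi^*&0\end{pmatrix},\qquad
\Psi=\frac1{\sqrt n}\sum_{k=1}^nc_k\otimes Z_k .$$
This has the form \eqref{eq:model}, with $t=2n$ and $d=2^{n+1}$. We let $n\to\infty$.

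We first identify the limit of $\mu_S$. We have
$$\eta(I)=\operatorname{diag}\Bigl(\frac1n\sum_kc_kc_k^*,\ \frac1n\sum_kc_k^*c_k\Bigr).$$
The $c_k^*c_k$ are commuting projections of trace $\frac12$, independent with respect to
the trace. So $\|\eta(I)\|\le1$ and $\|\eta(I)-\frac12I\|_1\to0$. In particular $\eta$ is a
contraction for the operator norm and, by duality, for $\|\cdot\|_1$. Expanding
\eqref{eq:VW} at infinity shows that the moments $M_j=E[S^j]$ satisfy
$$M_0=I,\qquad M_1=0,\qquad M_{j+2}=\sum_{i=0}^j\eta(M_i)M_{j-i}.$$
By induction, $\|M_j-m_jI\|_1\to0$, where $m_j$ are the moments of the semicircle law of
variance $\frac12$. Hence $\mu_S$ converges weakly to this law.

Now consider $X$. We have $\Psi=N^{-1/2}\sum_{a,b}c(f_{ab})\otimes e_{ab}$ with
$f_{ab}=\sqrt{N/n}\,((Z_k)_{ab})_{k\le n}$. By the law of large numbers, the Gram matrix of
these $N^2$ vectors tends to the identity almost surely. Orthonormalizing them, we see that
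$\Psi$ is within $o(1)$ in operator norm of $N^{-1/2}\Theta$, where
$\Theta=\sum\vartheta_{ab}\otimes e_{ab}$ and the $\vartheta_{ab}$ satisfy the canonical
anticommutation relations. We have
$$\Theta^*\Theta=\sum_{b,b'}\pi(e_{bb'})\otimes e_{bb'},\qquad
\pi(e_{bb'}):=\sum_a\vartheta_{ab}^*\vartheta_{ab'} .$$
Both $\pi$ and $\pi'(e_{bb'}):=-e_{b'b}$ are finite-dimensional representations of the Lie
algebra $\mathfrak{gl}_N$ with integral weights. The Casimir element
$\Gamma=\sum_{b,b'}e_{bb'}e_{b'b}$ of the enveloping algebra acts on the irreducible
representation of highest weight $(l_i)$ as the scalar $\sum_il_i(l_i+N+1-2i)$. Expanding
$(\pi\otimes\pi')(\Gamma)$ gives
$$2\Theta^*\Theta=\pi(\Gamma)\otimes I+I\otimes\pi'(\Gamma)-(\pi\otimes\pi')(\Gamma).$$
The three operators on the right commute and have integer eigenvalues. So $N^{-1/2}\Theta$
has no singular value in $(0,h)$, where $h=(2N)^{-1/2}$.

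It follows that $\EE\mu_X([h/3,2h/3])\to0$, while $\mu_S([h/3,2h/3])$ tends to a limit
which is at least $ch$. Thus $\Delta(0)\ge c/\sqrt N$ for large $n$.
\end{proof}

\subsection{Examples}
We close with two variance profiles, one on each side of Theorem \ref{thm:band}.

\subsubsection{Band matrices}
Suppose that $q_{ij}\le1$ for all $i,j$, and that the indices can be partitioned into
classes of size at least $b$ within which $q_{ij}\ge\alpha>0$. This covers band matrices on
lattices of any dimension and any volume. If $x$ is admissible in the definition of
$\theta$, then $\alpha x_i\sum_jx_j\le1$, where $j$ runs over the class of $i$. So
$x_i\le\alpha^{-1/2}$, and the average of $x$ over a class is at most $(\alpha b)^{-1/2}$.
Since
$$\sum_j(x_iq_{ij}x_j)^2\le\max_jx_iq_{ij}x_j\le\alpha^{-1/2}x_i,$$
we get $\theta\le1/(\alpha\sqrt b)$. For fixed $\alpha$, equation \eqref{eq:VW} is therefore
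accurate for all means as soon as the band width tends to infinity, however slowly.

\subsubsection{Failure for triangular matrices}
Let $X$ be the selfadjoint dilation of an upper triangular $n\times n$ matrix whose entries
for $i\le j$ are independent standard complex Gaussians. Each entry is negligible compared
with $\|\eta(I)\|^{1/2}=\sqrt n$. For $\lambda>1$, give row $i$ the weight
$(1-\lambda^{-1})\lambda^i$ and column $j$ the weight $\lambda^{-j}$. These weights are
admissible, and letting $\lambda\to\infty$ shows that $\theta=1$. So for every $n$ there is
a mean $A$ for which \eqref{eq:VW} misplaces a fixed positive fraction of the eigenvalues
of $A+X$. Independent and uniformly small entries are therefore not enough for uniform
accuracy.

\end{document}
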